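\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Pseudo-Frobenius rings and tightness]{A short proof of the characterizations of pseudo-Frobenius rings by tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the characterizations of right pseudo-Frobenius rings due to Guil Asensio, Sahinkaya and Srivastava. A short recursion on ideals of the ring replaces both the analysis of the endomorphism ring of its injective envelope and Tarski's theorem on almost disjoint sets. One of the characterizations needs the additional hypothesis that the ring is right Kasch, and we show by an example that it fails otherwise. The same method yields their theorems on Kasch rings with finitely generated essential socle, one of them under fewer hypotheses.
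\end{abstract}

\maketitle

\section{Introduction.}

\noindent A ring $R$ is right {\it pseudo-Frobenius} (PF) if $R_R$ is an injective cogenerator, and right {\it Kasch} if $R_R$ contains a copy of each simple right module. It is right {\it tight} (resp., right {\it $R$-tight}) if the finitely generated (resp., cyclic) submodules of the injective envelope $E(R_R)$ all embed in $R_R$. If we only ask that the cyclic submodules of $E(R_R)$ embed in free modules, then $R$ is {\it generalized right $R$-tight}.

Osofsky \cite{O} proved that a right PF ring is semiperfect and that its right socle is finitely generated and essential. The hard point is that there are only finitely many simple modules, and she obtained it from Tarski's theorem on almost disjoint sets \cite{Ta}. G\'omez Pardo and Guil Asensio \cite{EE,GG} carried this argument beyond self-injective rings by working in the endomorphism ring of $E(R_R)$ modulo its radical. In this way they settled cases of the CF and FGF conjectures. These predict that a ring whose cyclic (resp., finitely generated) right modules embed in free modules is right artinian (resp., quasi-Frobenius).

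With the same tools, Guil Asensio, Sahinkaya and Srivastava obtained three finiteness theorems for the socle \cite[Theorems 2.1, 2.5 and 3.4]{GSS}. From the first two they derived their main result \cite[Theorem 2.6]{GSS}, which characterizes right PF rings by embedding properties of the submodules of $E(R_R)$.

Our aim is to prove this result by a direct argument inside $R$. In Section 2 we attach an ideal of $R$ to each suitable class of semisimple modules. Proposition~\ref{separation} finds a simple module that tells two such ideals apart. Proposition~\ref{finite} feeds each simple module found in this way back into the construction; if there were infinitely many simple modules, the process would produce a new one for every ordinal. The characterizations follow in Theorem~\ref{main}. We need no structure theory of regular self-injective rings, no almost disjoint families and no cardinal arithmetic. Osofsky's theorem is not assumed, and is reproved along the way.

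One implication of \cite[Theorem 2.6]{GSS} is false as stated. It asserts that a semilocal right tight ring is right PF whenever its simple right modules have finitely generated injective envelopes, and Example~\ref{counter} refutes this. We prove that implication for right Kasch rings, and all the others exactly as they were stated. In Section 3 we use the same method to obtain \cite[Theorems 2.1 and 3.4]{GSS}, the former without its tightness hypothesis.

Several ideas come from the earlier proofs. The strategy of producing more simple modules than the socle can hold is Osofsky's, and its use with essential projective submodules is due to \cite{EE,GG}. Using tightness to find elements that are not nilpotent, or sequences that are not T-nilpotent, modulo an ideal is taken from \cite{GSS}, as is the division of Theorem~\ref{socle} into three steps. The recursion is of the kind familiar from the theorems of Zermelo and Hartogs. Our contribution to the proof is the choice of ideals and the observation that such a recursion makes the counting unnecessary.

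In what follows, rings are associative with identity, and modules are unital right modules. We write $E=E(R_R)$, $S=\Soc(R_R)$, $Z=Z(R_R)$ for the right singular ideal and $J(R)$ for the Jacobson radical. Note that $ZS=0$. We fix a set $\Omega$ of representatives of the simple modules. As in \cite{GSS}, the radical of a ring is {\it completely nil} if every factor ring has nil Jacobson radical. Our reference for standard module theory is \cite{AF}. In particular, we use the following facts from \cite[\S17]{AF} about a projective module $P$. If $P\neq 0$, then $P$ has a simple quotient. If $P$ has a local endomorphism ring, then it is the projective cover of a simple module. If $P$ maps onto every simple module, then it is a generator.

\bigskip

\section{Characterizations of PF rings.}

\noindent By a {\it Serre class} we will mean a nonempty class $\cC$ of semisimple modules closed under homomorphic images and finite direct sums, and hence under submodules and finite sums. We set
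$$I(\cC)=\{r\in R \mid rS\in\cC\}.$$
This is a two-sided ideal of $R$ containing $Z$, and it grows with $\cC$. For any module $M$ and any projective module $P$ we have
\begin{align}
y\in M\cdot I(\cC)\ &\Longrightarrow\ yS\in\cC, \label{small}\\
\Soc(P)\in\cC\ &\Longrightarrow\ P=P\cdot I(\cC). \label{trace}
\end{align}
Indeed, if $y=\sum m_ir_i$ with $r_i\in I(\cC)$, then $yS\subseteq\sum m_i(r_iS)\in\cC$. If $\Soc(P)\in\cC$, then $f(p)S=f(pS)\in\cC$ for all $p\in P$ and $f\in\Hom_R(P,R)$, so \eqref{trace} follows from the dual basis lemma.

For a right ideal $U$, choose a projection of $E$ onto an injective envelope $E(U)\subseteq E$ and let $x_U$ be the image of $1$. Then
\begin{equation}\label{x}
x_Uu=u \text{ for all } u\in U,\qquad U\text{ is essential in }x_UR,\qquad x_US=\Soc(U).
\end{equation}

Given Serre classes $\cC\subseteq\cD$, we will say that a simple module $T$ {\it separates} them if $T\cdot I(\cC)=0$ and $T\cdot I(\cD)\neq 0$.

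\begin{proposition}\label{separation}
Let $\cC\subseteq\cD$ be Serre classes and let $U$ be a right ideal belonging to $\cD\setminus\cC$. Some simple module separates $\cC$ and $\cD$ in each of the following cases:
\begin{enumerate}
\item[(a)] There are a projective module $P$ and a finitely generated submodule $X$ of $P$ such that $\Soc(P)=XS\cong U$.
\item[(b)] $U$ is two-sided, $R$ is right $R$-tight and $J(R/Z)$ is completely nil.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $XS\notin\cC$, one of the finitely many generators $y$ of $X$ has $yS\notin\cC$. By \eqref{small}, the projective $R/I(\cC)$-module $P/(P\cdot I(\cC))$ is nonzero, so it has a simple quotient $T$. By \eqref{trace}, $T\cdot I(\cD)=T$.

(b) Embed $x_UR$ in $R_R$ and let $r$ be the image of $x_U$. By \eqref{x}, $rS\cong U$ and left multiplication by $r$ is injective on $U$. Thus $r\in I(\cD)$. Since $rU\subseteq U$, we also have $r^nS\supseteq r^nU\cong U$, and so $r^n\notin I(\cC)$ for all $n\geq 1$. But $R/I(\cC)$ is a factor ring of $R/Z$, so its radical is nil and cannot contain $r+I(\cC)$. Hence $Tr\neq 0$ for some simple $R/I(\cC)$-module $T$.
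\end{proof}

\noindent The next proposition takes the place of the counting arguments.

\begin{proposition}\label{finite}
Let $R$ be right Kasch. Suppose that Serre classes $\cC\subseteq\cD$ are separated by a simple module whenever some two-sided ideal of $R$, viewed as a right module, belongs to $\cD\setminus\cC$. Then $\Omega$ is finite.
\end{proposition}

\begin{proof}
If $\Omega$ is infinite, there are an injective map $f:\Omega\to\Omega$ and a module $C_0\in\Omega\setminus f(\Omega)$. We will choose $T_\alpha\in\Omega$ for every ordinal $\alpha>0$ so that $C_0$ and the modules $C_\alpha=f(T_\alpha)$ are pairwise distinct. This is absurd, since $\Omega$ is a set.

Let $\alpha>0$ and assume that the $C_\beta$ with $\beta<\alpha$ have been chosen and are distinct. For $\beta\leq\alpha$, let $\cC_\beta$ be the class of all direct sums of copies of the modules $C_\gamma$ with $\gamma<\beta$. The sum $U$ of all right ideals belonging to $\cC_\alpha$ is a two-sided ideal, and $U\in\cC_\alpha$. If $\beta<\alpha$, then $U$ contains a copy of $C_\beta$ because $R$ is right Kasch, and so $U\notin\cC_\beta$. We may therefore choose $T_\alpha\in\Omega$ separating the Serre classes $\bigcup_{\beta<\alpha}\cC_\beta$ and $\cC_\alpha$.

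For $0<\beta<\alpha$, the ideal $I(\cC_\beta)$ annihilates $T_\alpha$ but not $T_\beta$. Hence $T_\alpha\neq T_\beta$, and so $C_\alpha\neq C_\beta$. Finally, $C_\alpha\neq C_0$ because $C_0\notin f(\Omega)$.
\end{proof}

\noindent We come to the characterizations. Conditions (1)--(4) below are those of \cite[Theorem 2.6]{GSS}, with ``right Kasch'' added in (4). Condition (5), and the argument leading from it to (1), are classical.

\begin{theorem}\label{main}
For a ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is right PF.
\item $R_R$ is a cogenerator, and each cyclic submodule of $E$ has an essential embedding in a projective module.
\item $R_R$ is a cogenerator, $R$ is right $R$-tight (or right tight), and $J(R/Z)$ is completely nil.
\item $R$ is semilocal, right tight and right Kasch, and $E(C)$ is finitely generated for each $C\in\Omega$.
\item $R_R$ is a cogenerator and $\Omega$ is finite.
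\end{enumerate}
When they hold, $R$ is semiperfect and $S$ is finitely generated and essential in $R_R$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) and (3). As $R=E$, the ring is right tight and each right ideal is essential in a direct summand. Given $a\in R$, let $N$ be its right annihilator and choose a right ideal $U$ with $U\oplus N$ essential in $R_R$. By injectivity there is $b\in R$ with $bau=u$ for all $u\in U$. Then $a-aba$ annihilates $U\oplus N$, so it lies in $Z$. Thus $R/Z$ is von Neumann regular, and its factor rings have zero radical.

(2) or (3) $\Rightarrow$ (5). A right cogenerator ring is right Kasch, so it suffices to check the separation hypothesis of Proposition~\ref{finite}. Let $U\in\cD\setminus\cC$ be a two-sided ideal. Under (3), Proposition~\ref{separation}(b) applies. Under (2), $X=x_UR$ is essential in a projective module $P$. Then $\Soc(P)=U=XS$ by \eqref{x}, and Proposition~\ref{separation}(a) applies.

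(5) $\Rightarrow$ (1) and (4). Let $C\in\Omega$. Some homomorphism $E(C)\to R$ is nonzero on $C$, and is therefore injective. So $E(C)$ is isomorphic to a direct summand of $R_R$; in particular, it is cyclic and projective. Its endomorphism ring is local, so it is the projective cover of some $C'\in\Omega$. By uniqueness of projective covers, the map $C\mapsto C'$ is injective, and hence bijective. Every simple module now has a projective cover, so $R$ is semiperfect \cite[Theorem 27.6]{AF} and, in particular, semilocal. Moreover, $G=\bigoplus_{C\in\Omega}E(C)$ is a generator, so $R_R$ is a direct summand of $G^n$ for some $n$. Therefore $R_R$ is injective with finitely generated essential socle. This gives (1), (4) and the last assertion.

(4) $\Rightarrow$ (5). As $R$ is right Kasch, each $E(C)$ is isomorphic to a finitely generated submodule of $E$, and so it embeds in $R_R$ by tightness. Thus $R_R$ is a cogenerator. The set $\Omega$ is finite because $R$ is semilocal.
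\end{proof}

\noindent The last assertion of the theorem contains \cite[Theorem 1]{O} and \cite[Theorem 2.5]{GSS}. The following example, on which no other result depends, shows that ``right Kasch'' cannot be omitted from (4). It is a twisted analogue of Osofsky's trivial extension of the $p$-adic integers by the Pr\"ufer group \cite{O}.

\begin{example}\label{counter}
{\it There is a local right self-injective ring with zero right socle whose simple module has a cyclic injective envelope.} Such a ring is semilocal and right tight, but it is not right PF.

Order the additive group $\Gamma=\mathbb{Z}[t,t^{-1}]$ by the sign of the leading coefficient. Let $K$ be the field of Hahn series with rational coefficients and exponents in $\Gamma$, and let $O$ be its valuation ring. By a theorem of Krull (see \cite[Chapter II]{FS}), $O$ is maximal: every chain of cosets of $O$-submodules of $K$ has nonempty intersection. Let $V\subsetneq W$ be the valuation overrings of $O$ corresponding to the convex subgroups $t^{-1}\mathbb{Z}[t^{-1}]\subsetneq\mathbb{Z}[t^{-1}]$. Their respective maximal ideals satisfy $\fm\supsetneq\fp$. Multiplication by $t$ is an order automorphism of $\Gamma$, and it induces an automorphism $\sigma$ of $K$ with $\sigma(V)=W$.

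We first recall a known fact (cf.\ \cite{M}). If $A$ and $B$ are $V$-submodules of $K$, then every $V$-linear map $h:A\to K/B$ is induced by multiplication by an element of $K$. Indeed, for $0\neq a\in A$, the set $\{c\in K\mid ca+B=h(a)\}$ is a coset of $a^{-1}B$, and it is contained in the corresponding set for any nonzero element of $aV$. So these cosets form a chain, and they have a common point. In particular, $K/B$ is an injective $V$-module by Baer's criterion.

Since $K/\fp$ is a $W$-module, we may define a ring $R=V\oplus K/\fp$ by
$$(a,m)(b,n)=(ab,\ \sigma(a)n+mb).$$
It is local, with simple module $C=V/\fm$. For $B\in\{\fp,\fm\}$, make $H_B=\Hom_V(R_V,K/B)$ into a right $R$-module by $(hr)(s)=h(rs)$. Then $\Hom_R(-,H_B)\cong\Hom_V(-,K/B)$, so $H_B$ is injective. Let $\pi_B\in H_B$ send $(b,n)$ to $n$ modulo $B$, so that
$$\pi_B\cdot(a,m):\ (b,n)\longmapsto\sigma(a)n+mb \pmod B.$$
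By the fact above, any element of $H_B$ has the form $(b,n)\mapsto cn+mb \pmod B$ with $m\in K/\fp$, $c\in K$ and $c\fp\subseteq B$. Here $c\in W=\sigma(V)$, since otherwise $c^{-1}\in\fp$ and $1\in B$. Therefore $H_B=\pi_BR$.

If $\pi_\fp\cdot(a,m)=0$, then $m=0$ and $\sigma(a)K\subseteq\fp$, so $a=0$. Hence $R_R\cong H_\fp$ is injective. Next, $\Hom_R(C,H_\fm)\cong\Hom_V(V/\fm,K/\fm)\neq 0$, so $E(C)$ is a direct summand of the cyclic module $H_\fm$. Finally, $\Hom_R(C,R)\cong\Hom_V(V/\fm,K/\fp)=0$, because an element of $\fm\setminus\fp$ is a unit of $W$ and acts bijectively on $K/\fp$.
\end{example}

\begin{remark}
In the proof of (4) $\Rightarrow$ (1) in \cite{GSS}, the length of $S$ is shown to be at most that of $R/J(R)$, and the two lengths are then taken to be equal. In Example~\ref{counter} they are $0$ and $1$. Rings whose simple modules have cyclic injective envelopes are studied in \cite{LYZ}, where a related difficulty concerning the socle of semilocal hypercyclic rings is pointed out.
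\end{remark}

\bigskip

\section{Kasch rings and the CF conjecture.}

\noindent We now turn to the finiteness theorems in which $R_R$ need not be a cogenerator. An ideal is {\it right T-nilpotent} if each sequence $a_1,a_2,\ldots$ of its elements satisfies $a_k\cdots a_1=0$ for some $k$. The radical of a ring is {\it completely right T-nilpotent} if every factor ring has right T-nilpotent Jacobson radical.

Suppose that $R$ is generalized right $R$-tight and let $U$ be a right ideal. Embed $x_UR$ in some $R^m$ and let $(r_1,\ldots,r_m)$ be the image of $x_U$. By \eqref{x},
\begin{equation}\label{coordinates}
\begin{gathered}
u\mapsto(r_1u,\ldots,r_mu)\text{ is injective on }U,\\
\text{and each }r_jS\text{ is a homomorphic image of }\Soc(U).
\end{gathered}
\end{equation}

\begin{proposition}\label{Tnil}
The conclusion of Proposition~\ref{separation} also holds when $R$ is generalized right $R$-tight and $J(R/Z)$ is completely right T-nilpotent.
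\end{proposition}

\begin{proof}
Apply \eqref{coordinates} to $U\in\cD\setminus\cC$. Each $r_j$ lies in $I(\cD)$. As $U$ embeds in $\bigoplus_j r_jU$, one of them, say $a_1$, has $a_1U\in\cD\setminus\cC$. Repeating this with $a_1U$, and so on, we obtain $a_1,a_2,\ldots\in I(\cD)$ with $a_k\cdots a_1U\notin\cC$ for all $k$. Since $U\subseteq S$, no product $a_k\cdots a_1$ lies in $I(\cC)$. Hence some $a_k+I(\cC)$ is outside the radical of $R/I(\cC)$, and $Ta_k\neq 0$ for some simple $R/I(\cC)$-module $T$.
\end{proof}

\noindent Case (i) of the next theorem is \cite[Theorem 2.1]{GSS} without the assumption that $R$ is generalized right $R$-tight. Case (ii) is the main theorem of \cite{EE}, and case (iii) is \cite[Theorem 3.4]{GSS}.

\begin{theorem}\label{socle}
A right Kasch ring $R$ has finitely generated essential right socle in each of the following cases:
\begin{enumerate}
\item[(i)] Each direct summand of $E$ has an essential projective submodule $P$ with $P/PZ$ finitely generated.
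\item[(ii)] Each cyclic submodule of $E$ has an essential embedding in a projective module.
\item[(iii)] $R$ is generalized right $R$-tight and $J(R/Z)$ is completely right T-nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i) and (ii), each nonzero right ideal $U$ gives a projective module $P$ and a finitely generated submodule $X$ with
\begin{equation}\label{P}
P\neq 0,\qquad \Soc(P)=XS=\Soc(U).
\end{equation}
In case (i), take $P$ essential in $E(U)$ with $P=X+PZ$. Projectivity gives $\Soc(P)=PS$, which equals $XS$ as $ZS=0$. In case (ii), take $X=x_UR$ essential in $P$ and use \eqref{x}. So in all three cases, by Propositions~\ref{separation}(a) and~\ref{Tnil}, Serre classes $\cC\subseteq\cD$ are separated whenever some right ideal belongs to $\cD\setminus\cC$.

\smallskip

{\bf Step 1.} The set $\Omega$ is finite, by Proposition~\ref{finite}. Write $\Omega=\{C_1,\ldots,C_n\}$.

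\smallskip

{\bf Step 2.} The socle $S$ is finitely generated, and its left annihilator lies in $J(R)$.

\noindent For $0\leq k\leq n$, let $\cF_k$ be the class of finite direct sums of copies of $C_1,\ldots,C_k$. For $k\geq 1$, a right ideal isomorphic to $C_k$ belongs to $\cF_k\setminus\cF_{k-1}$, so some $T_k\in\Omega$ separates $\cF_{k-1}$ and $\cF_k$. If $j<k$, then $I(\cF_j)$ annihilates $T_k$ but not $T_j$. Hence $T_1,\ldots,T_n$ are distinct, and they exhaust $\Omega$. None of them is annihilated by $I(\cF_n)$, so $I(\cF_n)=R$, that is, $S\in\cF_n$. All of them are annihilated by $I(\cF_0)=\{r\in R\mid rS=0\}$, so $I(\cF_0)\subseteq J(R)$.

\smallskip

{\bf Step 3.} The socle $S$ is essential in $R_R$.

\noindent Otherwise, there is a right ideal $U\neq 0$ with $\Soc(U)=0$. In cases (i) and (ii), take $P$ as in \eqref{P}. By \eqref{trace} and Step 2, $P=P\cdot I(\cF_0)\subseteq P\cdot J(R)$. This is impossible, since $P$ has a simple quotient.

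In case (iii), the elements $r_j$ of \eqref{coordinates} satisfy $r_jS=0$, so they lie in $J(R)$. Their kernels on $U$ have zero intersection, so these kernels are not all essential in $U$. Thus left multiplication by some $a_1\in J(R)$ is injective on a nonzero right ideal $U_1\subseteq U$. Applying the same argument to $a_1U_1\cong U_1$, we find $a_2\in J(R)$ such that $a_2a_1$ is injective on a nonzero right ideal $U_2\subseteq U_1$, and so on. No product $a_k\cdots a_1$ lies in $Z$, although each $a_k+Z$ lies in $J(R/Z)$. This contradicts T-nilpotence.
\end{proof}

\noindent We end with the cases of the CF conjecture obtained in \cite{GG}, \cite{EE} and \cite[Corollary 3.5]{GSS}. A ring is right {\it extending} if each right ideal is essential in a direct summand of $R_R$.

\begin{corollary}
Suppose that all cyclic modules embed in free modules. Then $R$ is right artinian if it is right extending, or if each cyclic module has an essential embedding in a projective module, or if $J(R/Z)$ is completely right T-nilpotent.
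\end{corollary}

\begin{proof}
The ring is right Kasch and generalized right $R$-tight. If it is right extending and $E'$ is a direct summand of $E$, then $E'\cap R$ is essential in a direct summand of $R_R$, and this summand embeds essentially in $E'$ by injectivity. So the three hypotheses give cases (i), (ii) and (iii) of Theorem~\ref{socle}, respectively. Each cyclic module embeds in some $R^m$ and hence has finitely generated essential socle. By \cite[Proposition 10.10]{AF}, $R_R$ is artinian.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, {\it Rings and Categories of Modules}, 2nd ed., Graduate Texts in Mathematics 13, Springer, New York, 1992.

\bibitem{FS} L. Fuchs and L. Salce, {\it Modules over Non-Noetherian Domains}, Mathematical Surveys and Monographs 84, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{EE} J. L. G\'omez Pardo and P. A. Guil Asensio, {\it Essential embedding of cyclic modules in projectives}, Trans. Amer. Math. Soc. {\bf 349} (1997), 4343--4353.

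\bibitem{GG} J. L. G\'omez Pardo and P. A. Guil Asensio, {\it Rings with finite essential socle}, Proc. Amer. Math. Soc. {\bf 125} (1997), 971--977.

\bibitem{GSS} P. A. Guil Asensio, S. Sahinkaya and A. K. Srivastava, {\it New characterizations of pseudo-Frobenius rings and a generalization of the FGF conjecture}, Israel J. Math. {\bf 214} (2016), no.~1. Statements and numbering are quoted from arXiv:1503.07815.

\bibitem{LYZ} C. Lomp, M. Yousif and Y. Zhou, {\it Hypersimple rings and modules}, arXiv:2302.03974.

\bibitem{M} E. Matlis, {\it Injective modules over Pr\"ufer rings}, Nagoya Math. J. {\bf 15} (1959), 57--69.

\bibitem{O} B. L. Osofsky, {\it A generalization of quasi-Frobenius rings}, J. Algebra {\bf 4} (1966), 373--387.

\bibitem{Ta} A. Tarski, {\it Sur la d\'ecomposition des ensembles en sous-ensembles presque disjoints}, Fund. Math. {\bf 12} (1928), 188--205.

\end{thebibliography}

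\end{document}
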